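\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{coroll}[thm]{\textsc{Corollary}}
\newtheorem{dfn}[thm]{\textsc{Definition}}
\newtheorem{rem}[thm]{\textsc{Remark}}

\DeclareMathOperator{\supp}{supp}
\newcommand{\res}[1]{{\upharpoonright}_{#1}}

\title{A short proof of duality for tame thin sums matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Afzali and Bowler proved that, over any field, duals and minors of tame thin
sums matroids are again tame thin sums matroids. We give a short proof, which
rests on two applications of the fact that a proper subspace of a vector space
is annihilated by some nonzero linear functional. A third application gives
their theorem that thin families yield exactly the duals of representable
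matroids.
\end{abstract}

\section{Introduction}

The columns of a matrix over a field $k$ form a matroid under linear
independence. If the matrix is finite, the dual matroid also comes from a matrix
over $k$. For infinite matrices this usually fails, since a linear dependence
involves only finitely many columns, whereas the dual may have infinite
circuits. Bruhn and Diestel \cite{BD} therefore admitted dependences involving
infinitely many columns, as long as only finitely many nonzero terms have to be
added in each row. A matroid obtained in this way is a {\em thin sums matroid}
over $k$.

The easiest case is that in which each row has only finitely many nonzero
entries. The columns are then said to form a {\em thin family}. Such a family
always gives a matroid \cite{BD}, and Afzali and Bowler determined which
matroids occur.\footnote{Numbered references to \cite{AB} are to the arXiv
version of 2012.}

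\begin{thm}[{\cite[Theorem 1.2]{AB}}]\label{thinthm}
The thin sums matroids of thin families over $k$ are exactly the matroids whose
duals are representable over $k$.
\end{thm}

In general, the dual of a thin sums matroid need not be a thin sums matroid, as
Bowler and Carmesin showed \cite{wild}. The main theorem of \cite{AB} says that
this cannot happen for a {\em tame} matroid, one in which each circuit meets
each cocircuit in a finite set.

\begin{thm}[{\cite[Theorem 1.4]{AB}}]\label{main}
If $M$ is a tame thin sums matroid over a field $k$, then so are $M^*$ and all
minors of $M$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}, with no
restriction on the field or the ground set.

The proof in \cite{AB} has three stages. The first is a compactness lemma for
systems of affine equations (Lemma 4.2 there), based on an argument of Bruhn and
Georgakopoulos \cite{BG}. The second combines this with a further use of Zorn's
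Lemma to show that the support of any thin dependence is a union of circuits
(Lemma 4.6). The third constructs coefficients on each cocircuit from auxiliary
circuits and checks by elimination that they are orthogonal to the coefficients
on all circuits, which leads to a self-dual characterisation of the class
(Lemma 6.2). The later papers \cite{excl,trees} rely on these results, and
\cite{excl} repeats the third stage for finite matroids. We are not aware of an
essentially different proof.

We shall need none of these three stages. Choose one thin dependence on each
circuit of $M$. Afzali and Bowler observe, as a consequence of their results,
that the matrix with these dependences as its rows represents $M^*$
\cite[Section 6]{AB}. We prove this directly. If some cocircuit were independent
in the new matrix, an elementary lemma would give a combination of the new rows
whose support meets that cocircuit just once. The same lemma, applied to the old
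matrix, would then give a combination of the old rows whose scalar product with
the first combination is $1$. But old and new rows are orthogonal. The argument
in \cite{AB} also ends by excluding a dependence which meets a cocircuit just
once; our contribution is that a single lemma serves both to produce such a
dependence and to exclude it.

In Section \ref{pre} we fix notation and prove this lemma. In Section \ref{thin}
we deduce Theorem \ref{thinthm}. In Section \ref{tame}, which does not depend on
Section \ref{thin}, we prove Theorem \ref{main} and then recover the self-dual
characterisation as a corollary. No result of \cite{AB} is assumed.

\section{Preliminaries}\label{pre}

We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. Following
\cite{axioms}, a {\em matroid} $M$ on a set $E$ is a collection of subsets of
$E$, called {\em independent}, which satisfies the axioms below. Its maximal
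members are the {\em bases}.
\begin{itemize}
\item[(I1)] The empty set is independent.
\item[(I2)] Subsets of independent sets are independent.
\item[(I3)] If $B$ is a base and $I$ is independent but not a base, then $I+x$
is independent for some $x\in B\setminus I$.
\item[(IM)] Each independent subset of a set $X\subseteq E$ extends to a maximal
independent subset of $X$.
\end{itemize}
The {\em circuits} are the minimal dependent sets. Besides the axioms, we use
only the following basic facts about circuits, duals and minors
\cite[Section 3]{axioms}.
\begin{itemize}
\item[(M1)] Every dependent set includes a circuit.
\item[(M2)] The complements of the bases of $M$ are the bases of a matroid
$M^*$, the {\em dual} of $M$.
\item[(M3)] For $D\subseteq E$, the independent sets avoiding $D$ form a matroid
$M\backslash D$ on $E\setminus D$. Put $M/D=(M^*\backslash D)^*$. If $I$ is a
maximal independent subset of $D$, then a set $X\subseteq E\setminus D$ is
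independent in $M/D$ iff $X\cup I$ is independent in $M$.
\end{itemize}
The {\em minors} of $M$ are the matroids obtained by the two operations in (M3).
Independent sets and circuits of $M^*$ are called {\em coindependent} sets and
{\em cocircuits} of $M$. Thus a set is coindependent iff it avoids some base,
and the cocircuits are the minimal sets meeting every base.

Now fix a field $k$. The {\em support} $\supp(v)$ of $v\in k^E$ is the set on
which $v$ is nonzero, and $k^{(E)}$ is the space of vectors of finite support.
If $\supp(u)\cap\supp(v)$ is finite, we put
\[
u\cdot v=\sum_{e\in E}u(e)v(e)\,.
\]
We call $u$ and $v$ {\em orthogonal} if $u\cdot v$ is defined and equal to $0$.
For $R\subseteq k^E$, let $R^\perp$ consist of the vectors orthogonal to every
member of $R$. This is a subspace, and it does not change when $R$ is replaced
by its span. Spans always consist of finite linear combinations. For
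$X\subseteq E$ we write $R\res{X}=\{r\res{X} \mid r\in R\}\subseteq k^X$.

\begin{dfn}
Let $R$ be a subspace of $k^E$. A set $X\subseteq E$ is {\em $R$-independent} if
no nonzero vector in $R^\perp$ has its support included in $X$. The system of
$R$-independent sets is denoted $M_{ts}(R)$. A matroid of this form is a
{\em thin sums matroid} over $k$.
\end{dfn}

This is the definition of \cite{AB}, expressed in terms of rows. Indeed, a
family $f\colon E\to k^A$ has a row $e\mapsto f(e)(a)$ for each $a\in A$, and
its {\em thin dependences} are by definition the vectors orthogonal to all rows.
So they form the space $R^\perp$, where $R$ is the span of the rows. Every
subspace $R$ arises like this: take $A=R$ and $f(e)(r)=r(e)$. The family $f$ is
thin iff $R\subseteq k^{(E)}$.

The following lemma is a standard piece of linear algebra, written in this
language.

\begin{lem}\label{onto}
Let $R$ be a subspace of $k^E$, and let $X\subseteq E$ be such that
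$R\res{X}\subseteq k^{(X)}$. Then $X$ is $R$-independent iff
$R\res{X}=k^{(X)}$.
\end{lem}
\begin{proof}
The nonzero linear functionals on $k^{(X)}$ are the maps $u\mapsto u\cdot v$
with $0\neq v\in k^X$. Such a functional vanishes on $R\res{X}$ iff $v$,
extended by zero to $E$, lies in $R^\perp$. So $X$ is $R$-independent iff no
nonzero functional on $k^{(X)}$ vanishes on $R\res{X}$, that is, iff this
subspace is all of $k^{(X)}$.
\end{proof}

The last step uses the axiom of choice, which is assumed here as it is in
\cite{AB}.

\section{Thin families and representable matroids}\label{thin}

Given a map $\phi$ from $E$ to a vector space $V$ over $k$, let $M(\phi)$ be the
matroid in which $X$ is independent iff the family $(\phi(e)\mid e\in X)$ is
linearly independent. These are the matroids {\em representable} over $k$. Let
$\Phi\colon k^{(E)}\to V$ be the linear map $u\mapsto\sum_e u(e)\phi(e)$.

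\begin{prop}\label{kernel}
If $R=\ker\Phi$, then $M_{ts}(R)=M(\phi)^*$.
\end{prop}
\begin{proof}
By Lemma \ref{onto}, a set $X$ is $R$-independent iff $R\res{X}=k^{(X)}$, or
equivalently $R+k^{(E\setminus X)}=k^{(E)}$. As $R=\ker\Phi$, this says that
$\phi(E\setminus X)$ and $\phi(E)$ have the same span, which holds iff $X$
avoids some base of $M(\phi)$.
\end{proof}

Every subspace $R$ of $k^{(E)}$ is such a kernel, namely that of the quotient
map $k^{(E)}\to k^{(E)}/R$. This proves Theorem \ref{thinthm}, including the
fact that each thin family gives a matroid.

\section{Duals and minors of tame thin sums matroids}\label{tame}

We begin with the usual calculation with a fundamental circuit (compare the
proof of \cite[Theorem 3.3]{AB}). It works in any matroid.

\begin{lem}\label{vanish}
Let $M$ be a matroid on $E$. For each circuit $o$ let $c_o\in k^E$ have support
$o$, and let $C$ be the span of the $c_o$. If $v\in C^\perp$ vanishes on a
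maximal independent subset $J$ of a set $X$, then $v$ vanishes on $X$. In
particular, every coindependent set is $C$-independent.
\end{lem}
\begin{proof}
For $x\in X\setminus J$ there is a circuit $o$ with $x\in o\subseteq J+x$. Then
$0=v\cdot c_o=v(x)c_o(x)$, so $v(x)=0$. For the last claim, take $X=E$ and let
$J$ be a base avoiding the given coindependent set.
\end{proof}

Each circuit of a matroid $M_{ts}(R)$ includes the support of a nonzero vector
in $R^\perp$, and by minimality it equals that support. So the choice in the
next theorem is always possible.

\begin{thm}\label{dual}
Let $M=M_{ts}(R)$ be a tame matroid. For each circuit $o$ choose
$c_o\in R^\perp$ with support $o$, and let $C$ be the span of the $c_o$. Then
\[
M^*=M_{ts}(C)\,.
\]
\end{thm}
\begin{proof}
By Lemma \ref{vanish} and (M1), it suffices to show that no cocircuit is
$C$-independent. Suppose that the cocircuit $b$ is $C$-independent, and pick
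$e\in b$. Tameness gives $C\res{b}\subseteq k^{(b)}$. So by Lemma \ref{onto}
there is $c\in C$ with
\[
c(e)=1 \quad\text{and}\quad c=0 \text{ on } b-e\,.
\]

Let $J$ be a maximal independent subset of $\supp(c)-e$ in $M$. Since $J$ avoids
$b$, the set $J+e$ is independent too. Indeed, take a base $B$ avoiding $b-e$.
By (IM) and (I3), $J$ extends to a base within $J\cup B$; this base has to meet
$b$, and can do so only in $e$.

As $c\in R^\perp$ and $J+e\subseteq\supp(c)$, we have
$R\res{J+e}\subseteq k^{(J+e)}$. So by Lemma \ref{onto} there is $r\in R$ with
\[
r(e)=1 \quad\text{and}\quad r=0 \text{ on } J\,.
\]
Now $r\in C^\perp$, so by Lemma \ref{vanish} it vanishes on all of
$\supp(c)-e$. Hence $r\cdot c=1$, contradicting $c\in R^\perp$.
\end{proof}

Closure under minors follows from duality in the usual way.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=M_{ts}(R)$ be tame. Then $M^*$ is tame by the symmetry of the definition,
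and it is a thin sums matroid over $k$ by Theorem \ref{dual}. Since
$M/D=(M^*\backslash D)^*$, it remains only to treat $M\backslash D$, for
$D\subseteq E$.

Directly from the definitions, $M\backslash D=M_{ts}(R\res{E\setminus D})$. Its
circuits are circuits of $M$, so to see that it is tame we need only extend each
of its cocircuits $b$ to a cocircuit of $M$. Such a $b$ is a circuit of $M^*/D$.
Let $I$ be a maximal $M^*$-independent subset of $D$. By (M3), $b\cup I$ is
dependent in $M^*$, but becomes independent if any element of $b$ is removed. So
it includes a circuit of $M^*$, and that circuit includes $b$.
\end{proof}

The characterisation from which Theorem \ref{main} was originally derived can
now be read off, without any calculation of coefficients.

\begin{coroll}[{\cite[Lemma 6.2]{AB}}]\label{char}
A matroid $M$ on $E$ is a tame thin sums matroid over $k$ iff there are vectors
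$c_o\in k^E$ with support $o$, one for each circuit $o$, and $d_b\in k^E$ with
support $b$, one for each cocircuit $b$, such that every $c_o$ is orthogonal to
every $d_b$.
\end{coroll}
\begin{proof}
If $M$ is a tame thin sums matroid, take the $c_o$ and $C$ from Theorem
\ref{dual}. Each cocircuit $b$ is a circuit of $M_{ts}(C)$, and so is the
support of some $d_b\in C^\perp$.

Conversely, suppose that such vectors exist. Then $M$ is tame, since the
products $c_o\cdot d_b$ are defined. Let $R$ be the span of the $d_b$. No
circuit $o$ is $R$-independent, as $c_o\in R^\perp$. Every independent set of
$M$ is $R$-independent, by Lemma \ref{vanish} applied to $M^*$. Thus
$M=M_{ts}(R)$.
\end{proof}

\begin{rem}
Tameness is used just once in the proof of Theorem \ref{dual}, to get
$C\res{b}\subseteq k^{(b)}$. It is also necessary for the conclusion of that
theorem: if $M^*=M_{ts}(C)$, then each cocircuit is the support of a vector
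orthogonal to all the $c_o$, and so meets each circuit in a finite set.
\end{rem}

\end{document}
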